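\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cN}{\mathcal N}
\begin{document}
\title{Parallel evaluation of spline force fields in time linear in the number of neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Force fields of the Lenosky type contain a spline of the bond angle. Existing programs evaluate it in order $n^2$ operations for an atom with $n$ neighbors. A randomized algorithm is described here that obtains energies and forces to accuracy $\eps$ in $O(n)+\Ot(\eps^{-2/(s+1)})$ operations per atom, if the spline has $s$ continuous derivatives. Fast spherical harmonic summation has the exponent $2/s$. For a cubic spline the exponent thus falls from $1$ to $2/3$, and for a linearly continued spline from $2$ to $1$. It is proved that no expansion in fixed moments can reach the new exponent, and that the table built by the algorithm has optimal size among octree tables, up to logarithms. An exact variant needs $n^{4/3+\kappa}$ operations for any $\kappa>0$. For $N$ atoms both variants have linear speedup on up to $\sqrt N$ threads. All results are proved operation counts. No timings are reported.
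\end{abstract}

\section{Algorithm survey}

\noindent Physical problem: energies and forces of spline-based modified embedded atom potentials

\noindent Method: truncated binary scalar products, a butterfly recursion, multilevel sampling

\noindent Machine model: $P$ threads with shared memory and no concurrent writes. Real arithmetic, square roots, the floor function and uniform random numbers have unit cost. A barrier costs $O(\log P)$.

\noindent Notation: $\Ot$ hides a fixed power of $\log(1/(\eps\gamma))$, where $\gamma$ is the failure probability per atom. Constants may depend on the potential.

\noindent Restrictions: the gain is asymptotic in $n$, and rounding errors are not analyzed

\section{Introduction}

The silicon potential of Lenosky and coworkers~\cite{lenosky} owes its flexibility to the use of splines for all its functions, including the angular one. Goedecker~\cite{goedecker} optimized its evaluation and parallelized it with OpenMP. His routine visits every pair of neighbors of every atom, and so does the implementation in LAMMPS~\cite{lammps}. Doubling the angular cutoff therefore makes this loop about 64 times more expensive.

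If the angular function is a polynomial, the pair loop can be replaced by sums over single neighbors. This underlies moment tensor potentials and the atomic cluster expansion~\cite{ace}, and Nagai~\cite{nagai} has recently used it to accelerate existing potentials exactly. A spline must first be approximated by a polynomial, and its knots force a high degree. By Jackson's theorem, degree $L=O(\eps^{-1/s})$ gives forces of accuracy $\eps$. The fast summation of Keiner, Kunis and Potts~\cite{kkp} then takes $\Ot(n+\eps^{-2/s})$ operations. For the related hinge and $\ell_p$ kernels, very small sketches have been built from cell moments and sampling~\cite{andoni,llw}. They save memory, but each query still costs a power of $1/\eps$.

In the following, the angular sums are computed at a coarse resolution only and are then corrected by sampling. The corrections need large samples only for directions that see many neighbors close to a knot, and there are few such directions. This balance gives the exponent $2/(s+1)$.

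Several ingredients are borrowed. The coarse step adapts the recursion of the fast discrete Radon transform and of butterfly algorithms~\cite{radon}. The division of work between source and target cells follows the primal--dual grids of Aiger, Kaplan and Sharir~\cite{aks}. Sampling the differences between levels is Heinrich's multilevel method~\cite{heinrich}, and adaptive polynomial tables go back to Birman and Solomjak~\cite{bs}. The conflict-free assembly of forces is that of Fan and coworkers~\cite{fan}. What is new, to my knowledge, is the sampling scheme that combines these tools and the resulting bound.

\section{Calling the subroutine}

The input consists of the periodic volume, the positions $x_i$ of $N$ distinct atoms, and two numbers $0<\eps,\gamma\le1/4$. The output consists of the site energies
\begin{equation}
E_i=\tfrac12\sum_j\phi(r_{ij})+U(\sigma_i),\qquad
\sigma_i=\sum_j\rho(r_{ij})+\sum_{j<k}f(r_{ij})f(r_{ik})\,g(\cos\theta_{jik}),
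\end{equation}
their sum, and the forces
\begin{equation}\label{gather}
F_i=\sum_j(T_{ij}-T_{ji}),\qquad T_{ij}=\frac{\partial E_i}{\partial(x_j-x_i)} .
\end{equation}
The five functions are fixed piecewise polynomials. The functions $\phi,\rho,f$ are $C^1$ and vanish beyond a distance $r_c$, and $U'$ is bounded and Lipschitz. The angular function $g$ belongs to $C^s[-1,1]$ with $s\ge1$. A cubic spline has $s=2$. The routine of Ref.~\cite{goedecker} continues $g$ linearly past its last knot, which gives $s=1$ unless $g''$ vanishes there.

Every atom is assumed to have at most $n\ge1$ neighbors within $r_c$. The periodic volume is orthorhombic, has sides of at least $3r_c$, and has volume $O(Nr_c^3)$. Put $S_i=\sum_j|f(r_{ij})|$ and $d_{ij}=\partial\sigma_i/\partial(x_j-x_i)$.

\begin{theorem}\label{main}
On $P\le\sqrt N$ threads, the Verlet list, the energy and all forces can be computed in time
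\[
\frac NP\Bigl[O(n)+\Ot\bigl(\eps^{-2/(s+1)}\bigr)\Bigr].
\]
The memory is $O(Nn)$ words, plus $\Ot(\eps^{-2/(s+1)})$ per thread. For each atom $i$, with probability at least $1-\gamma$, the errors satisfy $|\delta E_i|\le\frac12\|U'\|_\infty S_i^2\eps$ and, for all $j$,
\[
|\delta T_{ij}|\le\Bigl[\|U'\|_\infty\Bigl(|f'(r_{ij})|+\frac{|f(r_{ij})|}{r_{ij}}\Bigr)+\tfrac12\,\mathrm{Lip}(U')\,S_i\,|d_{ij}|\Bigr]S_i\,\eps .
\]
Alternatively, exact values can be computed in expected time $O(Nn^{4/3+\kappa}/P)$, for any fixed $\kappa>0$.
\end{theorem}

The proof occupies the next three sections.

\section{Construction of the Verlet list}\label{verlet}

The list is built by the usual box method. In Ref.~\cite{goedecker} the assignment of atoms to boxes is serial, which limits the speedup. A standard parallel radix sort removes this limit.

Suppose that $R$ items have integer keys of size $N^{O(1)}$. In base $\lceil N/P\rceil\ge\sqrt N$ a key has $O(1)$ digits. For each digit position, every thread counts the digit values in its own block of items. A prefix sum over the $O(N)$ counters then gives every item its destination. The sort is stable and takes time $O((R+N)/P)$.

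Divide the volume into $O(N)$ boxes with sides between $r_c$ and $2r_c$, and sort the atoms by box. A box splits into 64 pieces of diameter less than $r_c$, so it holds at most $64(n+1)$ atoms. Each thread takes $O(N/P)$ atoms and scans the 27 boxes around each of them. A first scan counts the neighbors, a prefix sum assigns storage, and a second scan fills the list. The time is $O(Nn/P)$, and the list does not depend on $P$.

\section{Calculation of the energies and forces}

Fix an atom and drop its index. Let $r_k$ and $v_k$ be the lengths and unit directions of its bonds, and let $f_k=f(r_k)$. The $v_k$ will be called sources. For a unit vector $u$ put
\[
G(u)=\sum_kf_k\,g(u\cdot v_k),\qquad V(u)=\sum_kf_k\,g'(u\cdot v_k)\,v_k .
\]
Removing the terms $k=j$ and differentiating gives
\begin{align}
\sigma&=\sum_j\rho(r_j)+\tfrac12\sum_jf_j\,[G(v_j)-f_jg(1)],\label{sigma}\\
d_j&=\bigl\{\rho'(r_j)+f'(r_j)[G(v_j)-f_jg(1)]\bigr\}v_j+\frac{f_j}{r_j}(1-v_jv_j^T)V(v_j),\label{dj}\\
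T_j&=\tfrac12\phi'(r_j)v_j+U'(\sigma)\,d_j .\label{tj}
\end{align}
Everything except $G$ and $V$ costs $O(n)$. The straightforward evaluation of these two sums is quadratic, and the following result replaces it.

\begin{theorem}\label{site}
In time $O(n)+\Ot(\eps^{-2/(s+1)})$ one can build an octree table of $\Ot(\eps^{-2/(s+1)})$ polynomials of bounded degree. With probability at least $1-\gamma$, it gives $G(u)$ and $V(u)$ within $\eps\sum_k|f_k|$ for all unit vectors $u$ at once. Any $n$ unit vectors can be looked up within the same time bound.
\end{theorem}

\subsection{Separation of the knots}

Write $g(t)=q_0(t)+\sum_\tau q_\tau(t)\mathbf 1[t\ge\tau]$, where $\tau$ runs over the knots in $(-1,1)$. The polynomial $q_\tau$ is divisible by $(t-\tau)^{s+1}$. The contribution of $q_0$ to $(G,V)$ is a single polynomial in $u$, whose coefficients are accumulated in time $O(n)$. The contribution of a knot $\tau$ is
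\begin{equation}\label{Gamma}
\Gamma(u)=\sum_kf_k\,K(u,v_k)\,H(u,v_k),
\end{equation}
with $H(u,v)=\mathbf 1[u\cdot v\ge\tau]$ and $K(u,v)=\bigl(q_\tau(u\cdot v),\,q_\tau'(u\cdot v)\,v\bigr)$. For unit vectors, and with one constant $C$ for all knots,
\begin{equation}\label{small}
|K(u,v)|\le C\,|u\cdot v-\tau|^s .
\end{equation}
As a function of $u$, $K(\cdot,v)$ is a polynomial of bounded degree. It is stored by its coefficients, so that two such \emph{weights} are added in constant time.

The exact variant follows at once. Agarwal, Ezra and Sharir~\cite{aes} compute the total weights of $n$ planar points in $n$ semi-algebraic regions in expected time $O(n^{4/3+\kappa})$, provided the regions have constant complexity and two degrees of freedom. After stereographic projection from a pole that is not a source, the caps $\{v:v_j\cdot v\ge\tau\}$ are such regions. With the weights $f_kK(\cdot,v_k)$ this gives every $\Gamma(v_j)$.

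The rest of this section proves Theorem~\ref{site}. One knot $\tau$ is fixed.

\subsection{Cells and truncated products}

Let $[u]_a=2^{-a}\lfloor2^au\rfloor$, taken componentwise. A \emph{cell} of level $a\ge0$ is a half-open dyadic cube of side $2^{-a}$ that meets the unit sphere. The corner of the cell $A$ containing $u$ is $p_A=[u]_a$. For a unit vector $v$ and $w\ge0$, let $\cN_a(v,w)$ be the set of cells $A$ of level $a$ with $|p_A\cdot v-\tau|\le w+2^{1-a}$.

\begin{lemma}\label{band}
The set $\cN_a(v,w)$ contains every cell of level $a$ that holds a unit vector $u$ with $|u\cdot v-\tau|\le w$. It has $O(4^aw+2^a)$ members and can be listed in that time. In particular, there are $O(4^a)$ cells of level $a$.
\end{lemma}

\begin{proof}
The first claim holds because a cell has diameter less than $2^{1-a}$. Choose a unit vector in each member of the set. The points of the sphere within distance $2^{-a}$ of it form a cap of area $\pi4^{-a}$. These caps lie in the zone $|x\cdot v-\tau|\le w+5\cdot2^{-a}$, whose area is at most $4\pi(w+5\cdot2^{-a})$. No point lies in more than 27 of them. This gives the count. The parent of a member belongs to $\cN_{a-1}(v,w)$, so the set can be listed by descending from level $0$. Taking $w=2$ gives the last claim.
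\end{proof}

Put $\Delta_cu=[u]_c-[u]_{c-1}$, with $[u]_{-1}=0$. For $J\ge1$ define the truncated scalar product
\[
\Phi_J(u,v)=\sum_{c=0}^J\Delta_cu\cdot[v]_{J-c}=X_a+Y_a ,
\]
where $X_a$ collects the terms with $c\le a$ and $Y_a$ the others. The product depends only on the level $J$ cells of $u$ and $v$. The part $X_a$ is a multiple of $2^{-J}$ and depends on $u$ only through $[u]_a$. The part $Y_a$ depends on $v$ only through $[v]_{J-a-1}$, and $Y_J=0$.

The components of $\Delta_cu$ have modulus at most $2^{-c}$. Replacing $[v]_{J-c}$ by $v$ therefore changes a term by at most $3\cdot2^{-J}$. With $e_J=(3J+5)2^{-J}$ it follows that
\begin{equation}\label{trunc}
|X_a-[u]_a\cdot v|\le e_J,\qquad|Y_a|\le3\cdot2^{-a},\qquad|\Phi_J-u\cdot v|\le e_J .
\end{equation}
Let $H_J=\mathbf 1[\Phi_J\ge\tau]$. Since $e_J$ decreases with $J$,
\begin{equation}\label{agree}
H_J=H_{J+1}=H\quad\text{unless}\quad|u\cdot v-\tau|\le e_J .
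\end{equation}

\subsection{Two summation routines}

The first routine treats all cells of one level.

\begin{lemma}\label{dense}
For $n$ sources with weights $\omega_k$, the sums $\sum_k\omega_kH_J(u,v_k)$ for all cells of level $J$ can be computed in time $O(n+J^44^J)$.
\end{lemma}

\begin{proof}
Merge the sources of each level $J$ cell by a radix sort, in time $O(n+2^J)$. Then go through stages $a=0,\dots,J$. At stage $a$, a record $(A,B,x,\omega)$ consists of a cell $A$ of level $a$, a cell $B$ of level $J-a$, a number $x$ and a weight. The weight is the total of those sources in $B$ that are still undecided for $A$ and have $X_a=x$. At stage $0$ there is one record for each $A$ and each occupied $B$, with $x=p_A\cdot p_B$.

If $x>\tau+3\cdot2^{-a}$, then by (\ref{trunc}) $H_J=1$ on all of $A$ for these sources, and $\omega$ is added to an accumulator of $A$. If $x<\tau-3\cdot2^{-a}$, then $H_J=0$ and the record is dropped. Otherwise the record is \emph{open}. For $a<J$ an open record is handed to each child cell $A'$ of $A$ as
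\[
(A',\,B',\,x+(p_{A'}-p_A)\cdot p_{B'},\,\omega),
\]
where $B'$ is the parent of $B$. Records with equal first three entries are merged by sorting. At stage $J$ an open record is accumulated if $x\ge\tau$. The sum for a cell of level $J$ is the sum of its own accumulator and those of its ancestors.

It remains to count open records. Fix $A$ and a unit vector $u\in A$, and put $b=\min(a,J-a)$. By (\ref{trunc}), a source $v$ of an open record satisfies
\[
|u\cdot v-\tau|\le5\cdot2^{-a}+e_J=O(J2^{-a}).
\]
Lemma~\ref{band} leaves $O(J4^{J-a}2^{-b})$ choices for $B$. Given $B$, the number $x$ lies within $3\cdot2^{-a}$ of $\tau$ and within $e_J+3\cdot2^{a-J}$ of $p_A\cdot p_B$. As a multiple of $2^{-J}$ it has $O(J2^b)$ possible values. Summing over the $O(4^a)$ cells $A$ gives $O(J^24^J)$ open records per stage. Sorting and the number of stages each add a factor $O(J)$.
\end{proof}

The second routine computes the difference between two levels for a few sources and a few cells. The parameter $\ell$ moves work from the sources to the cells.

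\begin{lemma}\label{sparse}
Let $0\le\ell\le J$. For $m$ weighted sources and $M$ given cells of level $J+1$, the sums $\sum_k\omega_k(H_{J+1}-H_J)(u,v_k)$ on these cells can be computed in time
\[
O\bigl((m2^{J-\ell}+M2^\ell)\,J\,(J+\log m)\bigr).
\]
\end{lemma}

\begin{proof}
Put $a=J-\ell$. File each source $v$ in the buckets $(A^*,B)$, where $B$ is its cell of level $\ell$ and $A^*$ runs through $\cN_a(v,e_J)$. This makes $O(J2^a)$ entries per source. Split both $\Phi_J$ and $\Phi_{J+1}$ at the index $a$. Within a bucket, the two values $X_a$ depend only on the source. Sort the bucket by each of them and form the partial sums of the weights.

For a given cell, choose a unit vector $u$ in it and let $A^*$ be its ancestor of level $a$. Visit the buckets $(A^*,B)$ with $B\in\cN_\ell(u,e_J)$, of which there are $O(J2^\ell)$. Within a bucket the two values $Y_a$ do not depend on the source. Binary searches for the two thresholds $\tau-Y_a$ thus give the sum of $\omega_k(H_{J+1}-H_J)$ over the bucket.

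By (\ref{agree}) and Lemma~\ref{band}, every source with a nonzero difference lies in exactly one visited bucket. Each entry and each visit costs $O(J+\log m)$.
\end{proof}

\subsection{Multilevel sampling}

\begin{proof}[Proof of Theorem~\ref{site}]
Normalize $\sum_k|f_k|=1$, the case of zero weights being trivial. After $O(n)$ preprocessing, the alias method~\cite{vose} draws a source with probability $|f_k|$ in constant time.

Let $\eta$ be small and put $\beta_J=Ce_J^s$. Let $J_0$ be the first $J\ge1$ with $\beta_J\le2^J\eta$, and $J_1$ the first with $\beta_J\le\eta$. Then $J_0\le J_1$, both are of order $\log(1/\eta)$, and
\[
4^{J_0}=O\bigl((J_0^s/\eta)^{2/(s+1)}\bigr).
\]
Let $\Gamma_J$ be the sum (\ref{Gamma}) with $H_J$ in place of $H$, and put $D_J=\Gamma_{J+1}-\Gamma_J$. By (\ref{small}) and (\ref{agree}), $|\Gamma-\Gamma_{J_1}|\le\eta$. Moreover
\[
\Gamma_{J_1}=\Gamma_{J_0}+\sum_{J_0\le J<J_1}D_J .
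\]
Lemma~\ref{dense} gives the polynomials $\Gamma_{J_0}$ on all cells of level $J_0$. The differences $D_J$ are estimated as follows.

\emph{The estimate.} Fix $J$ with $J_0\le J<J_1$, and put $r=\lceil\beta_J/\eta\rceil$. Then $r\le2^J$ and $r\le2\beta_J/\eta$. Since $s\ge1$,
\begin{equation}\label{budget}
r\,2^J\le2(3J+5)^s\,\beta_{J_0}2^{J_0}/\eta\le2(3J+5)^s\,4^{J_0}.
\end{equation}
Let $\Lambda$ be a positive integer, to be fixed below.
\begin{enumerate}
\item Draw $\Lambda r$ independent pilot sources $v$, and list $\cN_{J+1}(v,e_J)$ for each. Let $c(A)$ be the number of lists containing the cell $A$. The \emph{class} of $A$ is the least $\ell\ge0$ with $c(A)\le2^\ell\Lambda$. It is at most $J$.
\item For each class $\ell$, draw $m_\ell=2^\ell\Lambda r$ fresh independent sources. Give a drawn source $v_k$ the weight $\mathrm{sign}(f_k)K(\cdot,v_k)/m_\ell$.
\item Estimate $D_J$ on the cells of class $\ell$ by Lemma~\ref{sparse}, using this sample and the parameter $\ell$. In class $0$, process only cells that lie in $\cN_{J+1}(v,e_J)$ for some fresh source $v$. On the other cells the estimate is zero by (\ref{agree}).
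\end{enumerate}

\emph{The cost.} The pilot lists have total length $O(\Lambda rJ2^J)$. A cell of class $\ell\ge1$ occurs in more than $2^{\ell-1}\Lambda$ of them. Hence this class has $M_\ell=O(rJ2^{J-\ell})$ cells. In class $0$, $M_0=O(\Lambda rJ2^J)$ cells are processed. In every class, therefore,
\[
m_\ell2^{J-\ell}+M_\ell2^\ell=O(\Lambda J\,r2^J).
\]
By (\ref{budget}) and Lemma~\ref{sparse}, all levels and classes together cost $4^{J_0}$ times a fixed power of $\Lambda J_1$. This holds for every outcome of the sampling.

\emph{The error at one point.} Let $u$ lie in the cell $A$ of level $J+1$. Let $w$ be the sum of $|f_k|$ over all sources with $A\in\cN_{J+1}(v_k,e_J)$. The count $c(A)$ is binomial with mean $\Lambda rw$. With probability at least $1-e^{-\Lambda}$, the class $\ell$ of $A$ satisfies
\begin{equation}\label{mass}
w\le4\cdot2^\ell/r .
\end{equation}
Indeed, let $\ell^*\ge0$ be the largest integer violating (\ref{mass}), if there is one. The event $\ell\le\ell^*$ requires $c(A)$ to be below a quarter of its mean, and this mean exceeds $4\Lambda$. Chernoff's bound gives a probability of at most $e^{-9\Lambda/8}$.

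Condition on a pilot sample for which (\ref{mass}) holds. The estimate at $u$ is the average of $m_\ell$ independent terms with expectation $D_J(u)$. By (\ref{small}) and (\ref{agree}), each term has modulus at most $\beta_J$ and is nonzero with probability at most $w$. By Bernstein's inequality, with probability at least $1-2e^{-\Lambda}$ the error of a given component is at most
\[
\beta_J\Bigl(\sqrt{2w\Lambda/m_\ell}+\frac{4\Lambda}{3m_\ell}\Bigr)\le\frac{\beta_J}r\Bigl(\sqrt8+\frac43\Bigr)\le5\eta .
\]

\emph{The error at all points.} Choose one unit vector in each cell of level $J_1+\lceil\log_2(1/\eta)\rceil$. There are $\eta^{-O(1)}$ such points. With a suitable $\Lambda=O(\log(1/(\eta\gamma)))$, the bound above holds for all these points, levels, components and knots with probability at least $1-\gamma$.

On a cell of level $J+1$, both $D_J$ and its estimate are combinations of the polynomials $K(\cdot,v_k)$, with coefficients of total modulus at most $1$. They therefore have Lipschitz constant $O(1)$ there. So the error is $O(\eta)$ per level at every unit vector, and $O(\eta\log(1/\eta))$ in total. Taking $\eta$ to be a small constant times $\eps/\log(1/\eps)$ gives the stated accuracy and time.

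\emph{The table.} Form the octree that contains the cells of level $J_0$ and the processed cells of all knots, together with their ancestors and the siblings of all these cells. Add the polynomials from the root downwards, including that of $q_0$. The $\Ot(4^{J_0})$ leaves partition the sphere.

To look up $n$ vectors, interleave the binary digits of their shifted coordinates $u+(1,1,1)$ down to level $J_1$. Each leaf corresponds to an interval of the resulting keys. Since $J_1=O(J_0)$, a key is assembled from $O(1)$ entries of a precomputed array of length $2^{J_0}$. The keys are sorted in $O(1)$ radix passes. One merge with the ordered leaves finds all the polynomials.
\end{proof}

\section{Parallel performance bounds}

In Ref.~\cite{goedecker} each thread owns a full copy of the force array, and the copies are added in a critical section. This takes $3NP$ words and serial time of order $NP$. With about $n$ neighbors per atom, the running time is then at least of order $Nn^2/P+NP\ge2Nn$. The speedup thus stays bounded as $N$ grows. Formula (\ref{gather}) avoids the copies~\cite{fan}.

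\begin{proof}[Proof of Theorem~\ref{main}]
Build the list as in Section~\ref{verlet}. Each thread applies Theorem~\ref{site} and (\ref{sigma})--(\ref{tj}) to its $O(N/P)$ atoms, and writes $T_{ij}$ to the list position of the pair $(i,j)$. A stable sort of these positions by $j$ brings together the terms that each atom receives. Each thread then forms (\ref{gather}) for its own atoms. The site energies are added along a fixed binary tree. The steps other than Theorem~\ref{site} take time $O(Nn/P)$ and memory $O(Nn)$.

If $G$ and $V$ have errors of at most $\eps S_i$, then (\ref{sigma}) and (\ref{dj}) give
\[
|\delta\sigma_i|\le\tfrac12\eps S_i^2,\qquad|\delta d_{ij}|\le\eps S_i\bigl(|f'(r_{ij})|+|f(r_{ij})|/r_{ij}\bigr).
\]
The stated bounds follow from $\delta E_i=U(\sigma_i+\delta\sigma_i)-U(\sigma_i)$ and
\[
\delta T_{ij}=U'(\sigma_i+\delta\sigma_i)\,\delta d_{ij}+[U'(\sigma_i+\delta\sigma_i)-U'(\sigma_i)]\,d_{ij}.
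\]

In the exact variant, restart the range searching for an atom whenever it exceeds twice its expected time bound. Each attempt succeeds with probability at least $1/2$. The number of attempts of one thread is then $O(N/P)$, with an exponential tail. Since $P\le N/P$, the expected maximum over all threads is also $O(N/P)$.
\end{proof}

The computed forces sum to zero, because each $T_{ij}$ enters twice with opposite signs. If the random numbers are indexed by atom, the order of the additions that produce the output does not depend on $P$.

Table~\ref{cost} compares the costs. For a cubic spline and $\gamma=n^{-O(1)}$, the time per atom is linear in $n$ down to $\eps\approx n^{-3/2}$, up to logarithms. Spherical harmonic summation stays nearly linear only down to $\eps\approx n^{-1}$.

\begin{table}[ht]
\centering
\caption{Operations per atom for energies and forces, with constants and logarithms omitted. The second and third rows apply the cited methods to a polynomial approximation of degree $\eps^{-1/s}$.}\label{cost}
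\begin{tabular}{|l||c|c|}\hline
method & $s=2$ & $s=1$\\\hline
pair loop~\cite{goedecker,lammps}, exact & $n^2$ & $n^2$\\
Cartesian moments~\cite{nagai} & $n\eps^{-3/2}$ & $n\eps^{-3}$\\
fast spherical summation~\cite{kkp} & $n+\eps^{-1}$ & $n+\eps^{-2}$\\\hline
this work, accuracy $\eps$ & $n+\eps^{-2/3}$ & $n+\eps^{-1}$\\
this work with~\cite{aes}, exact & $n^{4/3+\kappa}$ & $n^{4/3+\kappa}$\\\hline
\end{tabular}
\end{table}

Two lower bounds show that a better basis cannot close this gap, and that a better octree cannot improve the exponent. Both assume that $g^{(s+1)}$ jumps at some knot in $(-1,1)$ and that $\eps$ is small. They concern the surface gradient $\nabla G=(1-uu^T)V$, which is the part of $V$ that enters the forces.

\begin{proposition}\label{moments}
Let $\chi_\alpha$ and $\psi_\alpha$, $\alpha=1,\dots,M$, be square-integrable functions on the sphere that do not depend on the configuration. Suppose that $\sum_\alpha\chi_\alpha(u)\sum_kf_k\psi_\alpha(v_k)$ is within $\eps\sum_k|f_k|$ of $\nabla G(u)$ for all $u$ and all configurations. Then $M\ge c\,\eps^{-4/(2s+1)}$ with a constant $c>0$.
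\end{proposition}

Since $4/(2s+1)>2/(s+1)$, the number of moments alone exceeds the $\eps$-dependent cost in Theorem~\ref{site}.

\begin{proof}
Taking a single source shows that the kernel $\nabla_ug(u\cdot v)$ is uniformly within $\eps$ of a kernel of rank at most $M$. The Hilbert--Schmidt distance is then at most $4\pi\eps$. By the Funk--Hecke formula, the first kernel has the singular values $\sqrt{l(l+1)}\,|\lambda_l|$, each with multiplicity $2l+1$. Here $\lambda_l=2\pi\int_{-1}^1gP_l\,dt$, and $P_l$ is the Legendre polynomial.

Apart from a polynomial, $g$ is a combination of powers $(t-\tau)_+^q$ with $q\ge s+1$. Repeated integration of Legendre's equation gives, for $l>q$,
\[
\int_\tau^1(t-\tau)^qP_l(t)\,dt=\frac{q!\,(l-q-1)!}{(l+q+1)!}\,(1-\tau^2)^{q+1}P_l^{(q+1)}(\tau).
\]
Darboux's formula~\cite[Theorem 8.21.8]{szego} now yields
\[
\lambda_l=l^{-s-5/2}\Bigl[\sum_\tau c_\tau\cos(l\theta_\tau+\vartheta_\tau)+O(1/l)\Bigr].
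\]
The angles $\theta_\tau=\arccos\tau$ are distinct and lie in $(0,\pi)$, and not all $c_\tau$ vanish. The bracket is bounded, and its mean square over $L\le l<2L$ tends to $\frac12\sum c_\tau^2>0$. For large $L$ there are therefore at least $c_1L^2$ singular values of size at least $c_2L^{-s-3/2}$.

Choose such an $L$ of order $\sqrt{M+1}$ with $c_1L^2\ge2M$. By the Eckart--Young theorem, $(4\pi\eps)^2\ge\frac12c_1c_2^2L^{-2s-1}$, which gives the claim.
\end{proof}

\begin{proposition}\label{tables}
There is a configuration for which every octree table of polynomials of bounded degree that gives $\nabla G$ within $\eps\sum_k|f_k|$ everywhere has at least $c\,\eps^{-2/(s+1)}$ leaves.
\end{proposition}

\begin{proof}
Let $g^{(s+1)}$ jump at $\tau$, and fix a small constant $\varphi_0>0$. Place $m=\lfloor\varphi_0/\delta\rfloor$ sources of weight $1/m$ on the equator, at longitudes $k\delta$ for $k=1,\dots,m$. Consider a circle of latitude $\lambda$ with $|\lambda|\le\varphi_0$, parametrized by the longitude $\varphi$. On it $u\cdot v_k=\cos\lambda\cos(\varphi-k\delta)$.

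This product crosses $\tau$ transversally at $\varphi=k\delta+\arccos(\tau/\cos\lambda)$. For small $\varphi_0$, no other knot crossing occurs on the arc spanned by these $m$ breakpoints. Between breakpoints, $\partial G/\partial\varphi$ is a trigonometric polynomial. At a small distance $h$ past a breakpoint, it differs from the continuation of the previous piece by at least $c_3h^s/m$. On each leaf, the approximation to $\partial G/\partial\varphi$ given by the table is also a trigonometric polynomial. Let $d$ bound all these degrees.

Put $h=\delta/(4d+4)$, and let $Z$ be the shift by $h$. The difference operator $\prod_{p=-d}^d(Z-e^{iph})$ annihilates trigonometric polynomials of degree at most $d$. Its leading coefficient is $1$, and the moduli of its coefficients sum to at most $2^{2d+1}$. Apply it with the second to last node at an interior breakpoint. On $\partial G/\partial\varphi$ it gives a value of modulus at least $c_4\delta^{s+1}$. If all nodes lay in one leaf, this value would be at most $2^{2d+1}\eps$. For $\delta$ equal to a large constant times $\eps^{1/(s+1)}$, that is impossible.

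The circle thus changes leaf near each of $m-2$ breakpoints. A cube meets a circle in $O(1)$ arcs, so the circle meets at least $c_5/\delta$ leaves. Integrating over $\lambda$ shows that the side lengths of the leaves sum to at least $c_6/\delta$. On the other hand, there are only $O(4^a)$ cells of level $a$, so the sides of $Q$ distinct cells sum to $O(\sqrt Q)$. Hence $Q\ge c\,\delta^{-2}$.
\end{proof}

These propositions concern fixed moments and octree tables. They do not bound the running time of arbitrary algorithms.

\section{Conclusions}

A spline angular function does not require a quadratic loop over neighbors. The energies and forces of a Lenosky-type potential can be computed to accuracy $\eps$ in $O(n)+\Ot(\eps^{-2/(s+1)})$ operations per atom, with linear parallel speedup and without refitting the potential.

The logarithmic factors in this bound are large, and the algorithm has not been implemented. With the original silicon cutoffs only a few neighbors lie within the range of $f$. There the pair loop should be kept, and only the parallel organization is of use. The approximate forces are also not the exact gradient of the approximate energy, so $\eps$ must be chosen with the permitted energy drift in mind. Whether a deterministic algorithm can reach the same exponent remains open.

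\end{document}
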